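\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\s}{\sigma}
\newcommand{\e}{\epsilon}
\newcommand{\pf}{{\rm Pf}}
\newcommand{\Res}{\mathop{\rm Res}}

\begin{document}
\title{Color-Independent Off-Shell CHY Amplitudes for Scalars and Gluons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct off-shell scattering equations that are M\"obius covariant and do not depend on the color ordering. With them, the Cachazo-He-Yuan (CHY) formula gives every tree-level amputated Green's function of the double-color scalar theory, massless or massive. The required shifts of the invariants depend on the positions of the punctures, and we show that constant shifts cannot work. When the same shifts are made in the CHY Pfaffian, the formula gives exactly the amputated Green's functions of the dynamical Yang-Mills fields in the light-cone gauge. This holds for any number of off-shell gluons, and no complementary term is needed.
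\end{abstract}

\maketitle

\section{Introduction}

A field theory supplies Green's functions as well as an S-matrix, and it is the off-shell Green's functions that are joined together to make larger trees and loops. The Cachazo-He-Yuan (CHY) formula \cite{CHY} obtains the massless tree-level S-matrix from a single set of scattering equations, common to all color orderings and to scalars, gluons and gravitons. It is natural to ask how much of this universality survives off-shell.

Lam and Yao \cite{LY} obtained the off-shell scalar amplitudes by adding constants to the invariants in the scattering equations. Dolan and Goddard \cite{DG3} put these equations in polynomial form and derived formulas for individual graphs, and Lam \cite{Lam2} extended them to several fields. Related shifts describe on-shell massive particles \cite{DG1,Nac} and currents with up to three off-shell lines \cite{Gomez}.

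Two problems raised in \cite{LY} have, to our knowledge, remained open. First, the off-shell equations change with the color ordering, and no universal equation was found even for four particles. Second, it was not known whether the CHY Pfaffian can give the off-shell Yang-Mills amplitude in some gauge. Lam \cite{Lam1} later showed that with constant shifts it does not give the Feynman-gauge amplitude for $n\ge4$. A complementary amplitude, computed from Feynman diagrams, has to be added.

We solve both problems by letting the shifts depend on the punctures. Sec.~II gives color-independent equations for massless scalars and shows that constant shifts are insufficient. Sec.~III adds a mass. In Sec.~IV we prove that the gauge formula of \cite{LY}, with the new shifts, is the Yang-Mills Green's function in the light-cone gauge. The technical steps are carried out in three appendices.

Two ideas are borrowed. In string field theory an off-shell puncture carries a local coordinate, whose scale enters with a power proportional to $k_i^2$ and which must be compatible with the gluing of surfaces \cite{Sen}; see \cite{RR} for the ambitwistor string. Our functions $Q_l$ below play the part of such scales. The evaluation of a CHY integral by residues at the corners of a compactification comes from intersection theory \cite{Matsumoto,Mizera,MH}.

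\section{Color-Independent Massless Scalar Amplitude}

The momenta $k_1,\dots,k_n$ sum to zero and may be complex. We write $k_S=\sum_{i\in S}k_i$, $\s_{ij}=\s_i-\s_j$, and $\s_\alpha=\s_{\alpha_1\alpha_2}\cdots\s_{\alpha_n\alpha_1}$ for a color ordering $\alpha$. A {\it channel} is a set $S$ with $2\le|S|\le n-2$, identified with its complement $\bar S$. The amputated tree Green's functions of the double-color cubic scalar theory are
\begin{equation}
G^{\alpha,\beta}=\sum_T c_T(\alpha)\,c_T(\beta)\prod_{S\in T}\frac1{k_S^2}.\label{G}
\end{equation}
The sum is over cubic trees, and $S$ runs over the $n-3$ propagators of $T$. The coefficient $c_T(\alpha)$ vanishes unless $T$ is planar in the ordering $\alpha$. In that case it is a sign, which changes whenever the cyclic order at one vertex is reversed.

Given scattering functions $\hat f_i$ and three constant lines $a,b,c$, put
\begin{equation}
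\langle I,I'\rangle=\Big(-\frac1{2\pi i}\Big)^{n-3}\oint_{\hat\Gamma}\s_{abc}^2\prod_{i\ne a,b,c}\frac{d\s_i}{\hat f_i}\;I\,I',
\qquad M^{\alpha,\beta}=\Big\langle\frac1{\s_\alpha},\frac1{\s_\beta}\Big\rangle,\label{pair}
\end{equation}
where $\hat\Gamma$ encloses all solutions of $\hat f_i=0$. We seek one set of $\hat f_i$ for which $M^{\alpha,\beta}=G^{\alpha,\beta}$ for all $\alpha$ and $\beta$.

\subsection{Four particles}

Take $(\s_1,\s_2,\s_3,\s_4)=(0,z,1,\infty)$, and let $s=(k_1+k_2)^2$, $t=(k_2+k_3)^2$, $u=(k_1+k_3)^2$. The factor $h_\alpha=\s_{134}/\s_\alpha$ is
\begin{equation}
h_{1234}=\frac1{z(z-1)},\qquad h_{1324}=\frac1{1-z},\qquad h_{1243}=\frac1z .
\end{equation}
All three propagators will be correct if $\hat f_2\,dz$ has residues $s,t,u$ at $z=0,1,\infty$. Off-shell these do not add up to zero, so there must be further poles. A symmetric choice is
\begin{equation}
\hat f_2=\frac sz+\frac t{z-1}-\frac{s+t+u}2\,\frac{2z-1}{z^2-z+1}.\label{f4}
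\end{equation}
The new poles are zeros of $1/\hat f_2$. Hence deforming the contour in (\ref{pair}) leaves only the residues of $h_\alpha h_\beta\,dz/\hat f_2$ at $0,1,\infty$, and
\begin{equation}
M^{1234,1234}=\frac1s+\frac1t,\qquad M^{1234,1324}=-\frac1t,\qquad M^{1324,1324}=\frac1t+\frac1u.
\end{equation}
These are the field theory results, all obtained from the same $\hat f_2$.

\subsection{Constant shifts}

The ansatz of \cite{LY} is $\hat f_i=\sum_{j\ne i}\hat s_{ij}/\s_{ij}$, with constants $\hat s_{ij}=\hat s_{ji}$ that obey $\sum_{j\ne i}\hat s_{ij}=0$. For $n\ge4$ and generic off-shell momenta, no color-independent choice of these constants reproduces (\ref{G}).

To see this, consider the $(n-2)!$ orderings that begin with 1 and end with $n$. Each half-ladder tree with ends 1 and $n$ is planar in exactly one of them, and each ordering occurs in this way. The vectors $c_T$ therefore span the whole space. When all $k_S^2$ are positive, (\ref{G}) is then a positive definite matrix, so its generic rank is $(n-2)!$. (The analogous rank for massive theories is discussed in \cite{JJP}.)

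On the other hand, the rank of (\ref{pair}) cannot exceed the number of solutions, counted with multiplicity. With constant $\hat s_{ij}$ the equations are equivalent to polynomial equations of degrees $1,\dots,n-3$ \cite{DG2}, and so have at most $(n-3)!$ isolated solutions. Any color-independent system needs at least $(n-2)!$.

\subsection{Any number of particles}

Give each line a weight $p_i$, such that $p_S=\sum_{i\in S}p_i\ne0$ for every nonempty proper subset $S$. For scalars one may take all $p_i=1$. Define
\begin{equation}
w^l_{ij}=\frac1{\s_{li}}-\frac1{\s_{lj}}=\frac{\s_{ij}}{\s_{li}\s_{lj}},\qquad
Q_l=\sum_{i<j;\ i,j\ne l}p_ip_j\,(w^l_{ij})^2,\label{Q}
\end{equation}
and
\begin{equation}
L=\sum_{i<j}2k_i\cdot k_j\ln\s_{ij}-\frac12\sum_lk_l^2\ln Q_l,\qquad \hat f_i=\frac{\partial L}{\partial\s_i}.\label{L}
\end{equation}
Solutions are sought where the arguments of the logarithms are nonzero. Throughout, a logarithm with zero coefficient is omitted, so on-shell we have the usual scattering equations. For $n=4$ and $p_i=1$, (\ref{L}) gives (\ref{f4}).

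To display the shifts, let $\pi^l_{ij}=p_ip_j(w^l_{ij})^2/Q_l$, and set
\begin{equation}
\Delta^l_{ij}=-\pi^l_{ij}\quad(i,j\ne l),\qquad \Delta^l_{lj}=\Delta^l_{jl}=\sum_{i\ne l,j}\pi^l_{ij}.\label{Delta}
\end{equation}
Then $dL=\sum_{i<j}\hat s_{ij}\,d\ln\s_{ij}$, with
\begin{equation}
\hat s_{ij}=2k_i\cdot k_j+\sum_lk_l^2\,\Delta^l_{ij}(\s),\qquad \hat f_i=\sum_{j\ne i}\frac{\hat s_{ij}}{\s_{ij}}.\label{shat}
\end{equation}
A M\"obius transformation acts by $\s_{ij}\to\chi_i\chi_j\s_{ij}$ for certain factors $\chi_i$. It multiplies $w^l_{ij}$ by $\chi_l^{-2}$, so the $\hat s_{ij}$ are invariant. Since $\sum_{i<j}\pi^l_{ij}=1$, we also have
\begin{equation}
\sum_{j\ne i}\Delta^l_{ij}=2\delta_{il},\qquad \sum_{j\ne i}\hat s_{ij}=0.\label{rows}
\end{equation}
Thus the $\hat f_i$ are covariant and (\ref{pair}) is M\"obius invariant. The equations of \cite{LY} are recovered by keeping only the term $\{i,j\}=\{l-1,l+1\}$ in $Q_l$.

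\begin{theorem}\label{T1}
With the scattering functions (\ref{L}), $M^{\alpha,\beta}=G^{\alpha,\beta}$ for every $n$ and all $\alpha,\beta$. Any subset of the lines may be off-shell, the momenta being otherwise generic.
\end{theorem}

The proof uses the compactified moduli space $X=\overline{\cal M}_{0,n}$ \cite{Knudsen}, which is smooth and projective of dimension $n-3$. Its boundary $D$ has simple normal crossings, with one component $D_S$ for each channel. The points where $n-3$ components meet correspond to the cubic trees. Near $D_S$ we write
\begin{equation}
\s_j=\s_*+\tau\xi_j\qquad(j\in S),\label{tau}
\end{equation}
with two of the $\xi_j$ fixed at 0 and 1, so that $D_S$ is $\tau=0$. It is the product of the moduli spaces of two spheres. The left sphere carries the $\xi_j$ and a node $*$ at $\xi_*=\infty$. The right sphere carries the punctures of $\bar S$ and a node at $\s_*$.

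Let $d\mu=\s_{abc}\prod_{i\ne a,b,c}d\s_i$. By (\ref{tau}), $d\mu\sim\tau^{|S|-2}d\tau$. The form $\Omega_\alpha=d\mu/\s_\alpha$ therefore has a pole on $D_S$ only if $S$ is consecutive in $\alpha$. This pole is simple, and its residue is the product of the corresponding forms on the two spheres, up to a sign independent of $\alpha$. Iterating, the residue of $\Omega_\alpha$ at the point $T$ is $c_T(\alpha)$, up to a sign depending only on $T$.

Next consider $Q_l$. The quantity $w^l_{ij}\,d\s_l$ is the value at $\s_l$ of the differential with residues $+1,-1$ at $\s_i,\s_j$. It extends to a holomorphic section of the cotangent line bundle ${\cal L}_l$ on $X$, so $Q_l$ is a section of ${\cal L}_l^2$. If $l\notin S$, setting $\tau=0$ in (\ref{Q}) gives
\begin{equation}
Q_l\big|_{D_S}=Q_l^R,\label{QR}
\end{equation}
where $Q^R_l$ is the same function on the right sphere, with weight $p_*=p_S$ at the node. If $l\in S$, then $\tau^2Q_l\to Q_l^L$, with weight $p_{\bar S}$ at the node. This has two consequences.

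First, the residue of $dL$ on $D_S$ is
\begin{equation}
\sum_{i<j\in S}2k_i\cdot k_j+\sum_{l\in S}k_l^2=k_S^2\label{res}
\end{equation}
for {\it every} channel. Second, at a tree point $Q_l$ reduces to a single term $p_Ap_Bw^2\ne0$, where $A$ and $B$ are the two branches that meet line $l$. So if $H_l\subset X$ is the zero set of $Q_l$, the union $H$ of the $H_l$ of the off-shell lines contains no tree point. Hence it contains no boundary stratum either.

By resolution of singularities \cite{Hironaka}, there is a smooth projective $Y$ and a map $\rho:Y\to X$, which is an isomorphism over $X\setminus H$, such that $E=\rho^{-1}(D\cup H)$ has simple normal crossings. On a component $E_a$ of $\rho^{-1}(H)$ the residue of $dL$ is
\begin{equation}
r_a=\sum_Sn_Sk_S^2-\frac12\sum_ln_lk_l^2 .\label{ra}
\end{equation}
Here $n_S$ and $n_l$ are the orders of vanishing on $E_a$ of local equations of $D_S$ and $H_l$. The channels that occur belong to one tree, and $n_l>0$ for some off-shell line. The squared momenta on the edges of a cubic tree can be varied independently, so $r_a\ne0$ for generic momenta. This condition, together with $k_S^2\ne0$, is all that ``generic'' means in the theorem.

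The space $Y\setminus E={\cal M}_{0,n}\setminus H$ is affine. Lemma~\ref{corner} of Appendix A now gives
\begin{equation}
M^{\alpha,\beta}=\sum_{v}\frac{\Res_v\Omega_\alpha\,\Res_v\Omega_\beta}{\prod_{E_a\ni v}r_a},\label{sumv}
\end{equation}
where $v$ runs over the points at which $n-3$ components of $E$ meet.

It remains to show that $\Omega_\alpha$ has no pole on a component $E_a$ of $\rho^{-1}(H)$. A general point of $\rho(E_a)$ lies in some open stratum $\tau_1=\dots=\tau_c=0$ of $X$, with $c\ge0$. The set $\rho(E_a)$ does not fill this stratum, because $H$ does not. We may therefore choose coordinates $y_j$ along the stratum with $y_1=0$ on $\rho(E_a)$. Locally,
\begin{equation}
\Omega_\alpha=h\,y_1\;d\ln\tau_1\cdots d\ln\tau_c\;d\ln y_1\,dy_2\cdots
\end{equation}
with $h$ holomorphic. The logarithmic differentials produce at most a simple pole on $E_a$, and the factor $y_1$ cancels it. Only tree points are left in (\ref{sumv}), and by (\ref{res}) their sum is (\ref{G}). This proves Theorem~\ref{T1}.

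\section{Color-Independent Massive Scalar Amplitude}

For scalars of mass $m$, the residue on every $D_S$ must be lowered by $m^2$. Define
\begin{equation}
P=\sum_\gamma\frac1{\s_\gamma^2},\qquad
L_m=\sum_{i<j}2k_i\cdot k_j\ln\s_{ij}-\frac12\sum_l(k_l^2-m^2)\ln Q_l-\frac{m^2}2\ln P,\label{Lm}
\end{equation}
where $\gamma$ runs over all cyclic orderings.

\begin{theorem}\label{T2}
With $\hat f_i=\partial L_m/\partial\s_i$, and for all $\alpha,\beta$, the amplitude $M^{\alpha,\beta}$ equals (\ref{G}) with $k_S^2$ replaced by $k_S^2-m^2$. Any subset of the lines may be off-shell, the momenta being otherwise generic.
\end{theorem}

Under a M\"obius transformation $P$ is multiplied by $\prod_i\chi_i^{-4}$. The coefficient of $\ln\chi_i$ in the change of $L_m$ is $-2k_i^2+2(k_i^2-m^2)+2m^2=0$, so $dL_m$ is invariant.

The expression $P\,d\mu^2=\sum_\gamma\Omega_\gamma^2$ is a holomorphic section of the square of the bundle of logarithmic top forms. At a tree point its value is $\sum_\gamma c_T(\gamma)^2=2^{n-2}$, so its zero set contains no stratum. In particular $P\sim\tau^{2-2|S|}$ near a general point of $D_S$, and the residue of $dL_m$ there is
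\begin{equation}
k_S^2-|S|m^2+(|S|-1)m^2=k_S^2-m^2.
\end{equation}

Now add the zero set of $P$ to $H$. In (\ref{ra}) each squared momentum is lowered by $m^2$, and there is a new term $-n_0m^2/2$, where $n_0$ is the order of vanishing of $P$. If some $n_S$ or $n_l$ is positive, $r_a$ is generically nonzero as before. If not, $n_0>0$ and $r_a=-n_0m^2/2\ne0$. The rest of the proof of Theorem~\ref{T1} is unchanged, which proves Theorem~\ref{T2}.

For $p_i=1$, $dL_m$ is Lorentz invariant, symmetric under all permutations of the particles, and free of auxiliary parameters. The massive equations of \cite{DG1,LY} result if $P$ and $Q_l$ are cut down to the terms belonging to a single ordering.

\section{The Off-Shell Gauge Amplitude}

\subsection{The light-cone gauge formula}

Fix a null vector $q$, in four or more dimensions, and impose $q\cdot A=0$. With $b_{ij}=\e_i\cdot\e_j$, we normalize the color-stripped vertices as
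\begin{align}
V_3&=b_{12}\,\e_3\cdot(k_1-k_2)+b_{23}\,\e_1\cdot(k_2-k_3)+b_{31}\,\e_2\cdot(k_3-k_1),\nonumber\\
V_4&=2b_{13}b_{24}-b_{12}b_{34}-b_{14}b_{23}.\label{V}
\end{align}
The propagator is
\begin{equation}
\frac{d^{\mu\nu}(K)}{K^2},\qquad d^{\mu\nu}(K)=\eta^{\mu\nu}-\frac{K^\mu q^\nu+q^\mu K^\nu}{q\cdot K}.\label{prop}
\end{equation}
Choose a null $\bar q$ with $q\cdot\bar q=1$, and write $k_i=p_i\bar q+k_i^-q+k_i^\perp$, so that
\begin{equation}
p_i=q\cdot k_i.\label{p}
\end{equation}
The dynamical components of the gauge field are labeled by vectors $e_i$ orthogonal to $q$ and $\bar q$. They have the polarizations
\begin{equation}
\e_i=e_i-\frac{e_i\cdot k_i}{p_i}\,q,\qquad \e_i\cdot q=\e_i\cdot k_i=0,\label{pol}
\end{equation}
whatever the value of $k_i^2$. Let $G^\alpha$ be the amputated tree Green's function with ordering $\alpha$, built from (\ref{V}) and (\ref{prop}) and contracted with (\ref{pol}).

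On the CHY side, {\it we use the light-cone momenta (\ref{p}) as the weights in $Q_l$}. Let
\begin{equation}
\Psi=\begin{pmatrix}A&-C^T\\ C&B\end{pmatrix},\qquad
A_{ij}=\frac{\hat s_{ij}}{2\s_{ij}},\quad B_{ij}=\frac{\e_i\cdot\e_j}{\s_{ij}},\quad C_{ij}=\frac{\e_i\cdot k_j}{\s_{ij}}\quad(i\ne j),\label{Psi}
\end{equation}
with $A_{ii}=B_{ii}=0$, $C_{ii}=-\sum_{j\ne i}C_{ij}$, and $\hat s_{ij}$ from (\ref{shat}). Define
\begin{equation}
\pf'\Psi=\frac{(-1)^{\lambda+\nu}}{\s_{\lambda\nu}}\pf\,\Psi^{\lambda\nu}_{\lambda\nu},\qquad
M^\alpha=N_n\Big\langle\frac1{\s_\alpha},\pf'\Psi\Big\rangle,\label{MYM}
\end{equation}
where rows and columns $\lambda<\nu\le n$ are deleted, and $N_n=(-1)^{(n-2)(n-3)/2}\,2^{n-2}$.

Because of (\ref{rows}) and $\e_i\cdot k_i=0$, this amplitude is M\"obius invariant. For the same reasons $(1,\dots,1;0)$ and $(\s_1,\dots,\s_n;0)$ are null vectors of $\Psi$ when $\hat f_i=0$, so $M^\alpha$ does not depend on $\lambda$ and $\nu$. Such identities of linear algebra hold modulo the ideal generated by the $\hat f_i$, so they may be used at multiple solutions too.

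We shall use one known fact: when all $k_i^2=0$, (\ref{MYM}) is the Yang-Mills tree amplitude. It was proposed in \cite{CHY} and proved in \cite{DG1}. The constant $N_n$ matches our conventions, as one sees by eliminating $k_n$ and comparing coefficients of $b_{1n}\prod_{i=2}^{n-1}\e_i\cdot k_{i-1}$. In the numerator of the half-ladder diagram this coefficient is $(-2)^{n-2}$, and in $\pf'\Psi$ it is $(-1)^{n+(n-2)(n-3)/2}/\s_{12\cdots n}$.

\begin{theorem}\label{T3}
Let the light-cone momenta $p_i$ be generic, that is, outside a proper algebraic subset of the hyperplane $\sum_ip_i=0$. Then
\begin{equation}
M^\alpha=G^\alpha
\end{equation}
for every $n\ge3$ and every ordering $\alpha$, and for all $k_i^-$ and $k_i^\perp$ such that $k_S^2\ne0$ in every channel.
\end{theorem}

The contour and the Pfaffian do not depend on $\alpha$. The color-dressed Green's function is therefore a single integral, with $1/\s_\alpha$ replaced by $\sum_\alpha{\rm Tr}(T^{a_{\alpha_1}}\cdots T^{a_{\alpha_n}})/\s_\alpha$.

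\subsection{Three and four gluons}

For $n=3$, no off-diagonal element of $A$ survives the deletion of two rows and columns. We find
\begin{equation}
M^{123}=2\,(b_{12}\,\e_3\cdot k_1+b_{23}\,\e_1\cdot k_2+b_{31}\,\e_2\cdot k_3)=V_3
\end{equation}
for arbitrary $k_i^2$.

For $n=4$ we illustrate the theorem with the coefficient of $b_{12}b_{34}$, which feels the gauge-dependent part of the propagator. The Feynman rules give, for $\alpha=1234$,
\begin{equation}
\frac1s\left[u-t-s-(k_1^2-k_2^2)\frac{p_3-p_4}{p_1+p_2}+(k_3^2-k_4^2)\frac{p_1-p_2}{p_1+p_2}\right].\label{F4}
\end{equation}
With $(\lambda,\nu)=(2,4)$, the corresponding coefficient in $\pf'\Psi$ is $\hat s_{13}/2\s_{1243}$. Deform the contour as in Sec.~IIA. The poles of $\hat s_{13}$ at $Q_l=0$ are cancelled by $1/\hat f_2$, and only $z=0$ contributes. Since $N_4=-4$, the result is $2\hat s_{13}|_{z=0}/s$, where (\ref{Delta}) gives
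\begin{equation}
\hat s_{13}\big|_{z=0}=2k_1\cdot k_3+(k_1^2-k_2^2)\frac{p_3}{p_3+p_4}+(k_3^2-k_4^2)\frac{p_1}{p_1+p_2}.
\end{equation}
Using $s+t+u=\sum_ik_i^2$, both this result and (\ref{F4}) reduce to
\begin{equation}
\frac2s\left[-s-t+\frac{p_3k_1^2+p_4k_2^2}{p_3+p_4}+\frac{p_1k_3^2+p_2k_4^2}{p_1+p_2}\right].
\end{equation}
Likewise, with $(\lambda,\nu)=(3,4)$, the coefficient of $b_{13}b_{24}$ is $2\hat s_{12}|_{z=0}/s=2$, as required by $V_4$.

\subsection{Any number of gluons}

We prove Theorem~\ref{T3} by induction, starting from $n=3$. Fix the $p_i$ and $e_i$, and regard $M^\alpha$ and $G^\alpha$ as functions on the complex vector space ${\cal K}$ of conserved $(k_i^-,k_i^\perp)$. Since $k_S^2=2p_Sk_S^-+(k_S^\perp)^2$, the equations $k_S^2=0$ and $k_l^2=0$ define distinct smooth irreducible hypersurfaces in ${\cal K}$. Appendix B shows that $D\cup H_1\cup\dots\cup H_n$ has simple normal crossings for generic $p_i$. The lemmas of Appendix A therefore apply on $X$ itself.

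{\it Absence of spurious poles.} Suppose that $k_S^2\ne0$ in every channel. The log zeros of $dL$, as defined in Appendix A, then lie in the affine space ${\cal M}_{0,n}$ and are finite in number. There $\pf'\Psi$ is a polynomial in the ratios $k_l^2/Q_l$ with holomorphic coefficients, and the residue of $dL$ on $H_l$ is $-k_l^2/2$. By Lemma~\ref{local}(a), $M^\alpha$ is holomorphic at every such point of ${\cal K}$. This includes the points where some or all of the lines are on-shell.

{\it Factorization.} At a general point of $k_S^2=0$, no other residue of $dL$ vanishes. The log zeros avoid $H$ and all the other boundary components. They lie in the coordinate patch (\ref{tau}), and so are again finite in number. Choose one of the deleted lines $\lambda,\nu$ in $S$ and the other in $\bar S$. Appendix C shows that $\pf'\Psi\,d\mu$ then has at most a simple pole on $D_S$. It also shows that, when $k_S^2=0$, $dL$ restricts on $D_S$ to the sum of the corresponding forms of the two spheres, and that on their zeros
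\begin{equation}
\Res_{D_S}\,\pf'\Psi\,d\mu=\pm\sum_h\big(\pf'\Psi_L(\e_h)\,d\mu_L\big)\big(\pf'\Psi_R(\e_h)\,d\mu_R\big).\label{fact}
\end{equation}
Here $\e_h$ runs over an orthonormal basis of the polarizations (\ref{pol}) for the momentum $k_S$.

By Lemma~\ref{local}(b), $M^\alpha$ is regular at this point unless $S$ is consecutive in $\alpha$. If it is consecutive, the pole is simple and
\begin{equation}
k_S^2\,M^\alpha\big|_{k_S^2=0}=\pm\sum_hM^{\alpha_L}(\e_h)\,M^{\alpha_R}(\e_h),\label{Mfact}
\end{equation}
where $\alpha_L,\alpha_R$ are the induced orderings. The sign comes from the $N$'s and from reordering rows and differentials, so it does not depend on the kinematics. The same derivation applies when all external lines are on-shell, and there the known theorem fixes the sign to be $+$.

The Green's function $G^\alpha$ also has only simple poles, in the same channels. Since $d^{\mu\nu}(K)=\sum_h\e_h^\mu\e_h^\nu$ at $K^2=0$, its residues are $\sum_hG^{\alpha_L}G^{\alpha_R}$. These equal (\ref{Mfact}) by the induction hypothesis. Hence $M^\alpha-G^\alpha$ is holomorphic outside a set of codimension two, and therefore on all of ${\cal K}$.

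{\it Contact terms.} Scale $k_i^\perp\to\zeta k_i^\perp$ and $k_i^-\to\zeta^2k_i^-$. Then $A$ and $\hat f_i$ scale as $\zeta^2$, $C$ scales as $\zeta$, and $B$ is unchanged. So $M^\alpha$ scales as $\zeta^{(n-2)-2(n-3)}=\zeta^{4-n}$. The same is true of $G^\alpha$, because the scaling is a dilatation combined with a boost that only rescales $q$.

An entire function with this behavior vanishes if $n\ge5$, as one sees by letting $\zeta\to0$. If $n=4$ it is a constant, and the constant is zero because $M^\alpha=G^\alpha$ on-shell. This proves Theorem~\ref{T3}.

\section{Conclusion}

The scattering equations can be taken off-shell without reference to a color ordering. One adds $-\frac12\sum_lk_l^2\ln Q_l$ to their potential, and one more logarithm if there is a mass. A single set of equations then gives all the double-color scalar Green's functions. There are more solutions than on-shell, which by Sec.~IIB cannot be avoided.

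When the weights are light-cone momenta, the same equations and the CHY Pfaffian give the off-shell Yang-Mills Green's functions. With these shifts, the `CHY gauge' whose possible existence was raised in \cite{LY} is the light-cone gauge. Our theorem concerns tree diagrams and the dynamical components of the field. It does not provide a formula in the Feynman gauge, and so it does not conflict with \cite{Lam1}.

\appendix

\section{Residue formulas}

Let $Y$ be a smooth projective variety of dimension $d$, and $E=\bigcup_aE_a$ a divisor with simple normal crossings. Let $\omega$ be a one-form with logarithmic poles on $E$ and residues $r_a$. In local coordinates in which $E$ is $y_1\cdots y_c=0$,
\begin{equation}
\omega=\sum_{a\le c}(r_a+y_ag_a)\frac{dy_a}{y_a}+\sum_{j>c}\omega_j\,dy_j,\label{om}
\end{equation}
with $g_a$ and $\omega_j$ holomorphic. We call a common zero of the $r_a+y_ag_a$ and the $\omega_j$ a {\it log zero}. Away from $E$ these are the ordinary zeros of $\omega$, and there are none on $E_a$ if $r_a\ne0$. They form a compact algebraic set, which is finite if it lies in an open subset of an affine variety.

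Write $\Res[h\,|\,F_1,\dots,F_d]$ for the residue of $h\,d^dy/F_1\cdots F_d$ at an isolated common zero of the $F_j$. For top forms $\Omega=h\,d^dy$ and $\Omega'=h'\,d^dy$, put
\begin{equation}
\langle\Omega,\Omega'\rangle_\omega=(-1)^d\sum\Res[hh'\,|\,\omega_1,\dots,\omega_d],
\end{equation}
summed over the zeros of $\omega=\sum_j\omega_jdy_j$ in $Y\setminus E$. This is (\ref{pair}) when $\omega=dL$, $\Omega=I\,d\mu$ and $\Omega'=I'd\mu$.

We use three standard properties of residues \cite{GH}. The numerator matters only modulo the $F_j$. A common factor of the numerator and one $F_j$ may be cancelled. Under a holomorphic deformation, the sum of the residues into which an isolated zero splits is holomorphic in the parameters.

\begin{lemma}\label{local}
Let $\omega,\Omega,\Omega'$ depend holomorphically on parameters $k$, with poles only on $E$, and let $\omega$ have finitely many log zeros at $k_0$.

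(a) Suppose that near each log zero, $h$ and $h'$ are polynomials in the ratios $r_a/y_a$ with holomorphic coefficients. Then $\langle\Omega,\Omega'\rangle_\omega$ is holomorphic near $k_0$. Where $r_a=0$, its value is obtained by setting $r_a/y_a=0$ and removing $E_a$ from $E$.

(b) Suppose that $r_1$ is the only residue that vanishes at $k_0$, and that $\Omega,\Omega'$ have at most simple poles on $E_1$. Then $r_1\langle\Omega,\Omega'\rangle_\omega$ extends holomorphically to a neighborhood of $k_0$. On $r_1=0$ it equals $\langle\Res_{E_1}\Omega,\Res_{E_1}\Omega'\rangle_{\omega|E_1}$.
\end{lemma}

By compactness, the log zeros for $k$ near $k_0$ are close to those at $k_0$, so we may work locally. In case (a), $r_a/y_a$ equals $-g_a$ modulo the equations. When all $r_a\ne0$, the local contribution is therefore
\begin{equation}
(-1)^d\sum\Res\Big[(hh')\big|_{r_a/y_a\to-g_a}\,y_1\cdots y_c\;\Big|\;r_a+y_ag_a,\ \omega_j\Big].
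\end{equation}
All the entries are holomorphic, so the sum is holomorphic in $k$. If $r_a=0$, we may cancel $y_a$ and then set $g_a=0$ in the numerator. This proves (a).

In case (b), write $\Omega=\tilde h\,d^dy/y_1$ and $\Omega'=\tilde h'\,d^dy/y_1$ near a log zero on $E_1$. The sum
\begin{equation}
(-1)^d\sum\Res\big[\tilde h\tilde h'\;\big|\;y_1(r_1+y_1g_1),\ \omega_2,\dots,\omega_d\big]
\end{equation}
is holomorphic in $k$. For $r_1\ne0$, its zeros with $y_1\ne0$ give the local contribution to $\langle\Omega,\Omega'\rangle_\omega$. Those with $y_1=0$ give
\begin{equation}
-\frac1{r_1}(-1)^{d-1}\sum\Res[\tilde h\tilde h'\,|\,\omega_2,\dots,\omega_d]_{y_1=0}.
\end{equation}
Log zeros away from $E_1$ contribute holomorphic terms. This proves (b).

The next formula is due to Matsumoto and Mizera \cite{Matsumoto,Mizera} for hyperplane arrangements, and to Matsubara-Heo \cite{MH} for general varieties with generic exponents. We prove it in the form we need.

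\begin{lemma}\label{corner}
Let $Y\setminus E$ be affine, let all $r_a\ne0$, and let $\Omega,\Omega'$ be top forms whose only poles are simple poles on $E$. Then
\begin{equation}
\langle\Omega,\Omega'\rangle_\omega=\sum_v\frac{\Res_v\Omega\,\Res_v\Omega'}{\prod_{E_a\ni v}r_a},\label{cf}
\end{equation}
where $v$ runs over the points at which $d$ components of $E$ meet.
\end{lemma}

We use induction on $d$, the case $d=0$ being trivial. For each $a$, choose general very ample divisors $A_a,B_a$ such that $E_a+A_a-B_a$ is the divisor of a rational function $\phi_a$. By Bertini's theorem, adding all of them to $E$ preserves simple normal crossings. The new intersection points do not contribute to the right side of (\ref{cf}), since $\Omega$ has no pole on $A_a$ or $B_a$. Consider the family
\begin{equation}
\omega_x=x_0\,\omega+\sum_ax_a\,d\ln\phi_a,
\end{equation}
whose residue on $E_a$ is $r_a(x)=x_0r_a+x_a$.

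Where all $r_a(x)\ne0$, the log zeros lie in the affine set $Y\setminus E$. By Lemma~\ref{local}(a), the left side of (\ref{cf}) is holomorphic there, and at $x=(1,0,\dots,0)$ it is the pairing we want.

At a general point of $r_a(x)=0$ no other residue vanishes. The log zeros avoid the ample divisor $B_a$, and so are finite in number. Lemma~\ref{local}(b) and the induction hypothesis on $E_a$ show that the two sides of (\ref{cf}) have the same pole there. Their difference is thus holomorphic outside codimension two, and hence entire in $x$. It is homogeneous of degree $-d<0$, so it vanishes.

\section{Normal crossings of the divisors $Q_l=0$}

We prove the following for generic $p$ with $\sum_ip_i=0$:

{\it At every $x\in X$, the differentials of those $Q_l$ that vanish at $x$ are linearly independent along the stratum through $x$.}

This says that $D\cup H_1\cup\dots\cup H_n$ has simple normal crossings. Equivalently, the $dQ_l$, taken in local trivializations, are independent in the fiber at $x$ of the bundle $\Omega^1_X(\log D)$ of logarithmic one-forms.

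Failure is a closed algebraic condition on $(x,p)$, and $X$ is projective. So the bad $p$ form an algebraic set, and it is enough to find one good $p$. The fiber has dimension $n-3$, so a minimal dependent family has at most $n-2$ members and omits some line. By symmetry it therefore suffices to find a $p$ that is good for the family $Q_1,\dots,Q_{n-1}$.

For $n=3$ no $Q_l$ vanishes. For $n>3$, take generic weights $p'$ for $n-1$ lines, which are good by induction, and set
\begin{equation}
p=(p'_1,\dots,p'_{n-2},\,p'_{n-1}-\delta,\,\delta).
\end{equation}
Let $\phi:X\to X'=\overline{\cal M}_{0,n-1}$ forget the last puncture. It maps each stratum submersively onto a stratum. The divisors $D_{\{l,n\}}$ are disjoint, and ${\cal L}_l=\phi^*{\cal L}'_l\otimes{\cal O}(D_{\{l,n\}})$ \cite{Knudsen}. If $\tau_l$ is a local equation of $D_{\{l,n\}}$, (\ref{Q}) becomes
\begin{equation}
Q_l=\tau_l^2\,\phi^*Q'_{l,\delta}+\delta\,R_l,\qquad R_l=\sum_{j\ne l,n}p_j(w^l_{jn})^2,\qquad l<n.
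\end{equation}
Here $Q'_{l,\delta}$ is formed on $X'$ with the weights $p_1,\dots,p_{n-1}$, and tends as $\delta\to0$ to the section $Q'_l$ formed with $p'$. On $D_{\{l,n\}}$ all the $w^l_{jn}$ have the same nonzero value $w$, so that $R_l=-p'_lw^2\ne0$ there at $\delta=0$.

Suppose independence fails at points $x_\delta$, for a sequence of nonzero $\delta\to0$. Passing to a subsequence, we may assume that the dependent set $I$ is fixed and that $x_\delta\to x_0$. For each $l\in I$ we find the limiting direction of $dQ_l(x_\delta)$.

If $x_0\notin D_{\{l,n\}}$, then $Q'_l$ vanishes at $\phi(x_0)$, and the limit is a nonzero multiple of $\phi^*dQ'_l$.

For at most one $l$ we have $x_0\in D_{\{l,n\}}$. In that case $\tau_l^2\,\phi^*Q'_{l,\delta}/R_l=-\delta\ne0$ at $x_\delta$, so $dQ_l(x_\delta)$ is a nonzero multiple of
\begin{equation}
2\,d\ln\tau_l+d\ln\phi^*Q'_{l,\delta}-d\ln R_l.\label{dir}
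\end{equation}
If $Q'_l$ vanishes at $\phi(x_0)$, multiply (\ref{dir}) by $\phi^*Q'_{l,\delta}$; the limit is again $\phi^*dQ'_l$. Otherwise (\ref{dir}) tends to a covector with residue 2 on $D_{\{l,n\}}$.

The limits of the form $\phi^*dQ'_l$ are independent by the induction hypothesis, and they have no residue. So all the limits are independent. The $dQ_l(x_\delta)$ are then independent for small $\delta$, a contradiction. Hence $p$ is good for small $\delta\ne0$.

\section{Factorization of the off-shell Pfaffian}

In this appendix $i,j\in S$ and $a,b\in\bar S$, and $K=k_S$. The expansion of the Pfaffian is the one familiar on-shell \cite{CHY,DG1}. What has to be shown is that the off-shell shifts do not disturb it.

For $l\in\bar S$, setting $\tau=0$ in (\ref{Delta}) and using (\ref{QR}) gives
\begin{equation}
\Delta^l_{ij}=0,\qquad \Delta^l_{ab}=\Delta^{R,l}_{ab},\qquad \Delta^l_{ja}=\frac{p_j}{p_S}\,\Delta^{R,l}_{*a}.\label{DR}
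\end{equation}
The $\Delta^l$ are M\"obius invariant, so the same relations hold for $l\in S$ with the two spheres interchanged. Let the node carry momentum $K$ on the right sphere and $-K$ on the left. When $K^2=0$ it contributes no shift of its own. On $D_S$ we then have
\begin{equation}
\hat s_{ij}=\hat s^L_{ij},\qquad \hat s_{ab}=\hat s^R_{ab},\qquad
\sum_j\hat s_{ja}=\hat s^R_{*a},\qquad \sum_a\hat s_{ja}=\hat s^L_{j*}.\label{sLR}
\end{equation}
It follows that $dL$ restricts to the sum of the left and right forms.

Now define
\begin{equation}
\tilde k_a=k_a+\frac q{2p_S}\sum_{l\in\bar S}k_l^2\Delta^{R,l}_{*a},\qquad
\tilde k_j=k_j+\frac q{2p_{\bar S}}\sum_{l\in S}k_l^2\Delta^{L,l}_{*j}.
\end{equation}
Since $q^2=0$ and $q\cdot k_i=p_i$, equations (\ref{DR}) and (\ref{rows}) give
\begin{equation}
\hat s_{ja}=2\tilde k_j\cdot\tilde k_a,\qquad \sum_j\tilde k_j=K=-\sum_a\tilde k_a.\label{key}
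\end{equation}
Moreover $\e\cdot\tilde k=\e\cdot k$ for every light-cone polarization $\e$. This is where the choice (\ref{p}) is needed: across $D_S$, the off-shell shifts only move the momenta along $q$.

Call the first $n$ rows of $\Psi$ the $k$-rows and the others the $\e$-rows. To each row $\varrho$ attach a vector $v_\varrho$, equal to $\tilde k$ or $\e$ of its line, and the position $\s_\varrho$ of that line. Delete the $k$-rows and columns of $\lambda\in S$ and $\nu\in\bar S$, and take $\xi_\lambda=0$. Grouping the rows of $S$ first, the remaining matrix is
\begin{equation}
\begin{pmatrix}\tau^{-1}U+O(1)&W+O(\tau)\\ -W^T+O(\tau)&U'+O(\tau)\end{pmatrix}.
\end{equation}
The block $U$ has the odd size $2|S|-1$. A term of the Pfaffian therefore contains at most $|S|-1$ of its entries, and the terms with that many contain exactly one entry of $W$. Since $d\mu\sim\tau^{|S|-2}d\tau$, the form $\pf'\Psi\,d\mu$ has at most a simple pole, whatever the value of $K^2$.

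From now on let $K^2=0$. By (\ref{key}), $W_{\varrho\varrho'}=v_\varrho\cdot v_{\varrho'}/(\s_*-\s_{\varrho'})$. The leading term of the Pfaffian is thus $\pm\tau^{1-|S|}J_L\cdot J_R$, where
\begin{equation}
J_L=\sum_\varrho(-1)^\varrho\,v_\varrho\,\pf\,U_{\hat\varrho},\qquad
J_R=\sum_{\varrho'}(-1)^{\varrho'}\frac{v_{\varrho'}}{\s_*-\s_{\varrho'}}\,\pf\,U'_{\hat\varrho'},
\end{equation}
and a hat marks a deleted row and column.

By (\ref{sLR}), $U'$ is the matrix $\Psi_R$ of the right sphere, with the $k$-row of $\nu$ and both rows of $*$ removed, together with the matching columns. Expanding along the $\e$-row of $*$ gives
\begin{equation}
\e_h\cdot J_R=\pm\,\s_{*\nu}\,\pf'\Psi_R(\e_h).\label{eJ}
\end{equation}
By (\ref{sLR}) and (\ref{key}), the numbers $K\cdot v_{\varrho'}/(\s_*-\s_{\varrho'})$ are the entries of the $k$-row of $*$. So $\pm K\cdot J_R$ is the Pfaffian of $\Psi_R$ with the $\e$-row of $*$ and the $k$-row of $\nu$ removed. On the right scattering equations, that matrix has a null vector with components $\s_{\varrho'}-\s_\nu$ on the $k$-rows and zero on the $\e$-rows. Hence $K\cdot J_R=0$.

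The same two arguments apply on the left sphere, in the limit $\xi_*\to\infty$. They give $\e_h\cdot J_L=\pm\lim\xi_*^2\,\pf'\Psi_L(\e_h)$, and $K\cdot J_L=0$ on the left scattering equations. The completeness relation
\begin{equation}
\eta^{\mu\nu}=\sum_h\e_h^\mu\e_h^\nu+\frac{K^\mu q^\nu+q^\mu K^\nu}{p_S}
\end{equation}
now yields $J_L\cdot J_R=\sum_h(\e_h\cdot J_L)(\e_h\cdot J_R)$.

Finally, take the constant lines to be $\lambda$ and two lines of $\bar S$. Then
\begin{equation}
d\mu=\pm\,\tau^{|S|-2}d\tau\;\big(\lim\xi_*^{-2}d\mu_L\big)\,d\mu_R,
\end{equation}
and the factor $1/\s_{\lambda\nu}$ in $\pf'\Psi$ cancels $\s_{*\nu}$ in (\ref{eJ}). Collecting the factors gives (\ref{fact}).

\end{document}
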